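\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainclly}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{def*}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\title[Spectral decomposition under L-shadowing]{Chains of pairs:\\
a short proof of the spectral decomposition under L-shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artigue, Carvalho, Cordeiro and Vieitez proved that a homeomorphism of a compact
metric space with the L-shadowing property has a spectral decomposition in which
every basic set is expansive or contains arbitrarily small topological
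semi-horseshoes. We give a short proof of this theorem from the definitions. The
point is that a pair of orbits staying close to a recurrent class and to each
other is chain equivalent to the diagonal in the product system. A closed chain
of pairs then provides the two loops that generate a semi-horseshoe. We also
shorten the proof of the characterization of L-shadowing by local stable and
unstable sets.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The spectral decomposition of Smale \cite{Smale} splits the recurrent part of a
hyperbolic system into finitely many basic sets. It remains true for expansive
homeomorphisms with the shadowing property (see \cite{AH}), but shadowing alone
is compatible with infinitely many chain recurrent classes. Carvalho and Cordeiro
\cite{CC} introduced an intermediate condition, which is strong enough to keep the
number of classes finite and does not require expansivity. In what follows, $f$ is
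a homeomorphism of a compact metric space $(X,d)$.

\begin{def*}
A sequence $(x_k)_{k\in\Z}$ is a \emph{$\delta$-pseudo orbit} if
$d(f(x_k),x_{k+1})\le\delta$ for all $k$, and a \emph{$(\delta,L)$-pseudo orbit}
if these distances also tend to zero as $|k|\to\infty$. It is
\emph{$\eps$-shadowed} by $z$ if $d(f^k(z),x_k)\le\eps$ for all $k$, and
\emph{$(\eps,L)$-shadowed} by $z$ if these distances also tend to zero as
$|k|\to\infty$. The map $f$ has the \emph{shadowing property} if each $\eps>0$
admits $\delta>0$ such that all $\delta$-pseudo orbits are $\eps$-shadowed. It has
the \emph{L-shadowing property} if each $\eps>0$ admits $\delta\in(0,\eps]$ such
that all $(\delta,L)$-pseudo orbits are $(\eps,L)$-shadowed. We call such a
$\delta$ an \emph{L-constant for $\eps$}.
\end{def*}

Artigue, Carvalho, Cordeiro and Vieitez \cite{ACCV} showed that this property
holds for structurally stable diffeomorphisms and for certain non-expansive
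pseudo-Anosov maps of the sphere. They also found that under L-shadowing a chain
recurrent class can fail to be expansive in only one way. To state this, write
\[
\Gamma_c(x)=\{y\in X: d(f^k(x),f^k(y))\le c \text{ for all } k\in\Z\}.
\]
An invariant set $\Lambda$ is \emph{expansive} if there is $c>0$ such that
$\Gamma_c(x)\cap\Lambda=\{x\}$ for all $x\in\Lambda$.

\begin{def*}
A set $C\subset X$ \emph{contains arbitrarily small topological semi-horseshoes}
if for each $\eps>0$ there are $N\ge1$, a compact set $K\subset C$ with $f^N(K)=K$
and $\sup_{n\in\Z}\diam f^n(K)\le\eps$, and a continuous surjection
$\pi\colon K\to\{0,1\}^\Z$ with $\pi\circ f^N=\sigma\circ\pi$, where $\sigma$ is
the shift.
\end{def*}

Our purpose is to give a simpler proof of their spectral decomposition theorem.

\begin{mainthm}[{\cite[Theorem B]{ACCV}}]\label{spectral}
Suppose that $f$ has the L-shadowing property. Then $f$ has the shadowing property
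and finitely many chain recurrent classes, and each class $C$ satisfies exactly
one of the following:
\begin{enumerate}
\item there is $c>0$ such that $\Gamma_c(x)=\{x\}$ for all $x\in C$, and in
particular $C$ is expansive;
\item $C$ contains arbitrarily small topological semi-horseshoes.
\end{enumerate}
\end{mainthm}

The only earlier proof we know is the original one, and later papers such as
\cite{ACT,Art} quote the result from there. Its main step,
\cite[Lemma 3.3]{ACCV}, turns a point $y\ne x$ of a small dynamical ball of $x$
into a point that is asymptotic to $x$ in both time directions. One first makes
$y$ asymptotic to $x$ in one direction, and then distinguishes whether the two
orbits are proximal in the other. If they are not, a pseudo orbit in three pieces
is built and L-shadowed, and a series of estimates shows that the resulting orbit
is close to that of $x$ without being equal to it.

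We do not construct such a point. Instead we observe that $(x,y)$ and $(x,x)$ lie
in one chain recurrent class of $f\times f$, restricted to the pairs of orbits
that always stay close (Lemma \ref{pairs}). The two coordinates of a closed chain
through both pairs are loops at $x$. They have equal length, they stay close, and
at some moment they are at distance $d(x,y)$, all by construction. This is what a
semi-horseshoe needs, so the case distinctions and the estimates disappear.

Several ingredients are borrowed. Shadowing and the finiteness of the classes are
\cite[Proposition 2]{CC} (see also \cite[Lemma 2.4]{K2}), and we include the short
known proofs. The idea of passing to a limit pair and joining its two orbits
comes from the last case of \cite[Lemma 3.3]{ACCV}. Coding by concatenations of
two loops is a standard device, used in \cite{MO} and \cite[Lemma 3.1]{ACCV}. In
particular, Kawaguchi \cite[Theorem 1.4]{K1} characterizes small one-sided
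semi-horseshoes of chain transitive maps with shadowing by pairs of nearby chains
with common endpoints. Our contribution is Lemma \ref{pairs}, which obtains such
pairs directly from L-shadowing.

As in \cite{ACCV}, the theorem identifies three notions of expansivity on the
non-wandering set $\Omega(f)$. An invariant compact set $\Lambda$ is
\emph{countably expansive} (resp.\ \emph{entropy expansive}) if for some $c>0$ all
the sets $\Gamma_c(x)\cap\Lambda$, $x\in\Lambda$, are countable (resp.\ have zero
topological entropy).

\begin{mainclly}[{\cite[Corollary C]{ACCV}}]\label{corollary}
If $f$ has the L-shadowing property, then expansivity, countable expansivity and
entropy expansivity of $\Omega(f)$ are equivalent.
\end{mainclly}

We close with a shorter proof of a companion result, which plays no role in our
proof of Theorem \ref{spectral}. Let $V^s_\eps(x)$ be the set of points $z$ such
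that $d(f^k(z),f^k(x))$ is at most $\eps$ for $k\ge0$ and tends to zero as
$k\to+\infty$. Let $V^u_\eps(x)$ be the corresponding set for $f^{-1}$.

\begin{mainthm}[{\cite[Theorem E]{ACCV}}]\label{char}
The map $f$ has the L-shadowing property if and only if it has the shadowing
property and each $\eps>0$ admits $\delta>0$ such that
\begin{equation}\label{product}
V^s_\eps(a)\cap V^u_\eps(b)\neq\emptyset\quad\text{whenever}\quad d(a,b)<\delta.
\end{equation}
\end{mainthm}

Section \ref{secClasses} deals with shadowing and the finiteness of the classes.
Section \ref{secHorse} contains the lemma on pairs and the proofs of Theorem
\ref{spectral} and Corollary \ref{corollary}. Theorem \ref{char} is proved in
Section \ref{secChar}.

\section{Chain recurrent classes}\label{secClasses}

We recall the vocabulary of chains for an arbitrary homeomorphism $g$ of a compact
metric space, since it will be used for two different maps.

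\begin{def*}
An \emph{$\eta$-chain} from $u$ to $v$ is a sequence $u=u_0,\dots,u_n=v$, $n\ge1$,
with $d(g(u_k),u_{k+1})\le\eta$ for $0\le k<n$. We write $u\to v$ if there is such
a chain for every $\eta>0$. A point $u$ is \emph{chain recurrent} if $u\to u$, and
its \emph{chain recurrent class} is then $\{v: u\to v\to u\}$.
\end{def*}

The only outside facts we use are the following elementary ones, valid for every
$g$ (see \cite{Akin}). Invariance of a set $S$ means $g(S)=S$.
\begin{enumerate}
\item[(C1)] The relation $\to$ is transitive, and the classes are compact and
invariant. Hence a class contains the $\alpha$- and $\omega$-limit sets of its
points.
\item[(C2)] For every $u$, the limit sets $\alpha(u)$ and $\omega(u)$ are non-empty
compact invariant sets of chain recurrent points, and $p\to u\to q$ for all
$p\in\alpha(u)$ and $q\in\omega(u)$.
\end{enumerate}

In this section and the next, $f$ has the L-shadowing property. Let $\delta$ be an
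L-constant for $\eps$ and let $d(a,b)\le\delta$. The sequence equal to $f^k(b)$
for $k<0$ and to $f^k(a)$ for $k\ge0$ is a $(\delta,L)$-pseudo orbit. So there is
$z\in X$ such that
\begin{equation}\label{join}
\begin{aligned}
&d(f^k(z),f^k(b))\le\eps\ \text{ for } k<0, &\quad
&\lim_{k\to-\infty}d(f^k(z),f^k(b))=0,\\
&d(f^k(z),f^k(a))\le\eps\ \text{ for } k\ge0, &\quad
&\lim_{k\to+\infty}d(f^k(z),f^k(a))=0.
\end{aligned}
\end{equation}
We say that $z$ \emph{joins $b$ to $a$}.

\begin{lemma}[\cite{CC}]\label{classes}
Let $\delta$ be an L-constant for $\eps$. Then:
\begin{enumerate}
\item every $\delta$-pseudo orbit is $\eps$-shadowed;
\item chain recurrent points $a,b$ with $d(a,b)\le\delta$ lie in the same class.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a $\delta$-pseudo orbit $(x_k)$, keep $x_{-n},\dots,x_n$ and continue on
both sides by true orbits. The result is a $(\delta,L)$-pseudo orbit, so some $z_n$
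satisfies $d(f^k(z_n),x_k)\le\eps$ for $|k|\le n$. Any accumulation point of
$(z_n)$ $\eps$-shadows $(x_k)$.

(2) Let $z$ join $b$ to $a$, and take $p\in\alpha(z)=\alpha(b)$ and
$q\in\omega(z)=\omega(a)$. By (C1) and (C2), $b\to p\to z\to q\to a$. Exchanging
$a$ and $b$ gives $a\to b$.
\end{proof}

\section{Semi-horseshoes}\label{secHorse}

Let $F=f\times f$ act on $X\times X$ with the maximum metric. For $c>0$ the set
\[
D_c=\{(a,b)\in X\times X: b\in\Gamma_c(a)\}
\]
is compact and $F$-invariant, and it contains the diagonal.

\begin{lemma}\label{pairs}
Let $\delta$ be an L-constant for $\eps$. If $x$ is chain recurrent and
$y\in\Gamma_\delta(x)$, then $(x,y)\to(x,x)\to(x,y)$ for the restriction of $F$ to
$D_{2\eps}$.
\end{lemma}

\begin{proof}
Let $C$ be the class of $x$. Take $(a,b)\in\omega(x,y)\subset D_\delta$, so that
$a\in C$, and let $z$ join $b$ to $a$. By \eqref{join}, the pair $(a,z)$ belongs to
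$D_{\eps+\delta}\subset D_{2\eps}$, and
\[
\alpha(a,z)=\alpha(a,b)\subset\omega(x,y),\qquad
\omega(a,z)=\omega(a,a)\subset\{(q,q):q\in C\}.
\]
Choose $P\in\alpha(a,z)$ and $(q,q)\in\omega(a,z)$. Then, in $D_{2\eps}$,
\[
(x,y)\to P\to(a,z)\to(q,q)\to(x,x).
\]
The first three arrows come from (C2). The last holds because a chain of $f$ from
$q$ to $x$ gives a chain of $F$ in the diagonal.

The other direction is the same argument with time reversed. Take
$(a,b)\in\alpha(x,y)$ and let $z$ join $a$ to $b$. Again $(a,z)\in D_{2\eps}$. Now
$\alpha(a,z)$ contains a point $(q,q)$ with $q\in C$, and $\omega(a,z)$ contains a
point $P\in\alpha(x,y)$. Thus $(x,x)\to(q,q)\to(a,z)\to P\to(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
By Lemma \ref{classes}, $f$ has the shadowing property and distinct classes are
uniformly separated, so by compactness there are finitely many. Alternatives (1)
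and (2) exclude each other, since a semi-horseshoe of size $\eps$ lies in
$\Gamma_\eps(z)$ for each of its points $z$.

Let $C$ be a class for which (1) fails. Given $\eps>0$, take an L-constant $\delta$
for $\eps$, a point $x\in C$ and a point $y\in\Gamma_\delta(x)\setminus\{x\}$. Put
$r=d(x,y)/3\le\delta/3$, and choose $\eta>0$ such that $\eta$-pseudo orbits are
$r$-shadowed. Lemma \ref{pairs} gives an $\eta$-chain $(a^0_k,a^1_k)$,
$0\le k\le N$, in $D_{2\eps}$ that starts and ends at $(x,x)$ and passes through
$(x,y)$ at some time $0<m<N$. Define the compact sets
\[
B_i=\{z\in X: d(f^k(z),a^i_k)\le r\text{ for }0\le k<N\},\qquad
K=\bigcap_{j\in\Z}f^{-jN}(B_0\cup B_1).
\]
Clearly $f^N(K)=K$. We check the three remaining requirements.

\emph{$K$ factors onto the shift.} The sets $B_0$ and $B_1$ are disjoint because
$d(a^0_m,a^1_m)=3r$. So the itinerary map $\pi\colon K\to\{0,1\}^\Z$, where
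$\pi(z)_j=i$ if $f^{jN}(z)\in B_i$, is well defined and continuous, and
$\pi\circ f^N=\sigma\circ\pi$. For $s\in\{0,1\}^\Z$, the sequence
$x_{jN+k}=a^{s_j}_k$, where $j\in\Z$ and $0\le k<N$, is an $\eta$-pseudo orbit,
since both loops start and end at $x$. A point that $r$-shadows it lies in $K$ and
has itinerary $s$. Hence $\pi$ is onto.

\emph{$K$ is small.} For $0\le k<N$, each point of $f^{jN+k}(K)$ is within $r$ of
$a^0_k$ or of $a^1_k$, and $d(a^0_k,a^1_k)\le2\eps$. So every iterate of $K$ has
diameter at most $2\eps+2r<3\eps$.

\emph{$K$ lies in $C$.} If $z\in K$, then $d(f^{jN}(z),x)\le r$ for all $j\in\Z$.
So there are $p\in\alpha(z)$ and $q\in\omega(z)$ within $r<\delta$ of $x$. They are
chain recurrent, and therefore lie in $C$ by Lemma \ref{classes}. Thus
$x\to p\to z\to q\to x$, that is, $z\in C$.

As $\eps$ was arbitrary, (2) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary}]
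Non-wandering points are chain recurrent, and the converse follows by shadowing
closed chains. So $\Omega(f)$ is the union of the finitely many classes.
Expansivity trivially implies the other two properties. If $\Omega(f)$ is not
expansive, then some class fails (1). Hence, for every $c>0$, some set
$\Gamma_c(z)\cap\Omega(f)$ with $z\in\Omega(f)$ contains a semi-horseshoe. This set
is uncountable and has entropy at least $(\log2)/N>0$.
\end{proof}

\section{Characterization of L-shadowing}\label{secChar}

As in \cite{ACCV}, we improve a shadowing orbit by a summable series of
corrections. Measuring each correction uniformly along the whole orbit removes the
need to track time intervals and to prove limit shadowing first.

\begin{proof}[Proof of Theorem \ref{char}]
L-shadowing implies shadowing by Lemma \ref{classes}, and the point $z$ of
\eqref{join} belongs to $V^s_{2\eps}(a)\cap V^u_{2\eps}(b)$.

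For the converse, fix $\eps>0$. For $j\ge0$ put $\eps_j=2^{-j}\eps$ and choose
$\delta_j\in(0,\eps_j]$ such that \eqref{product} holds for $\eps_j$ and
$\delta_j$. Choose $\delta>0$ such that $\delta$-pseudo orbits are
$\delta_0/2$-shadowed. Let $(x_k)$ be a $(\delta,L)$-pseudo orbit,
$\delta_0/2$-shadowed by $z_0$, and define
\[
\rho(z,w)=\sup_{k\in\Z}d(f^k(z),f^k(w)),\qquad
e^{\pm}(z)=\limsup_{k\to\pm\infty}d(f^k(z),x_k).
\]
We claim that if $e^+(z)<\delta_j$, then there is $z'$ with
\[
\rho(z,z')\le2\eps_j,\qquad e^+(z')<\delta_{j+1},\qquad e^-(z')=e^-(z).
\]
Indeed, a far tail $(x_k)_{k\ge l}$, continued backwards by a true orbit, has
arbitrarily small jumps. By shadowing there is $w$ with
$e^+(w)<\min\{\delta_{j+1},\delta_j-e^+(z)\}$. Then there is $n$ such that
$d(f^k(w),f^k(z))<\delta_j$ for all $k\ge n$. Any $z'$ with
$f^n(z')\in V^s_{\eps_j}(f^n(w))\cap V^u_{\eps_j}(f^n(z))$ satisfies
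$\rho(z,z')\le\eps_j+\delta_j$, $e^+(z')=e^+(w)$ and $e^-(z')=e^-(z)$. This proves
the claim. Reversing time gives the same claim with $e^+$ and $e^-$ exchanged.

Starting at $z_0$ and applying both claims at each step, we obtain points $z_j$
with $e^\pm(z_j)<\delta_j$ and $\rho(z_j,z_{j+1})\le4\eps_j$. They converge to a
point $z$, and $\rho(z,z_j)\le8\eps_j$ by continuity of each $f^k$. Hence
$d(f^k(z),x_k)\le9\eps$ for all $k$, and $e^\pm(z)\le9\eps_j$ for all $j$. So $z$
$(9\eps,L)$-shadows $(x_k)$.
\end{proof}

\end{document}
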